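\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\del}{\backslash}

\title{\bf A short proof of J\o rgensen's conjecture\\
for large graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawarabayashi, Norine, Thomas and Wollan showed that a $6$-connected graph
with no $K_6$ minor can be made planar by deleting one vertex, provided it is
large compared to its tree-width. We give a shorter proof. Apart from textbook
results, it uses only the two paths theorem.
\end{abstract}

\section{Introduction}

All graphs are finite. Loops and parallel edges have no bearing on our subject,
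so we take graphs to be simple. A \emph{$K_6$ minor} is given by six disjoint
connected sets of vertices, called \emph{branch sets}, every two of which are
joined by an edge. A graph is \emph{apex} if deleting some vertex leaves a planar
graph. We write $G\del X$ for the result of deleting $X$ from $G$, and $[t]$ for
$\{1,\ldots,t\}$. The following is due to J\o rgensen~\cite{Jor}.

\begin{conjecture}\label{con:jor}
If a $6$-connected graph is not apex, then it has a $K_6$ minor.
\end{conjecture}

Our purpose is to reprove a theorem of Kawarabayashi, Norine, Thomas and
Wollan~\cite{KNTW}.

\begin{theorem}\label{main}
For each integer $w\ge1$ there is an integer $N$ with the following property.
If $G$ is a $6$-connected graph with at least $N$ vertices, tree-width at most $w$
and no $K_6$ minor, then $G$ is apex.
\end{theorem}

Together with the Four-Color Theorem, Conjecture~\ref{con:jor} would give another
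proof of Hadwiger's conjecture for $K_6$, which was settled in~\cite{RST}.
Theorem~\ref{main} is one half of the proof that Conjecture~\ref{con:jor} has only
finitely many counterexamples; the other half is~\cite{KNTWlarge}.
Erginsoy~\cite{Erg} recently obtained the analogue for $K_7$, treating bounded
tree-width within the framework of~\cite{KNTW}.

Recall that a \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to
each node of a tree, so that the ends of each edge share a bag and the nodes whose
bags contain a given vertex form a non-empty subtree. The \emph{tree-width} of $G$
is at most $w$ if this can be done with bags of size at most $w+1$.

Our general plan is that of~\cite{KNTW}, which has its origins in~\cite{BMM,OOT}.
We find a long strip in $G$ traversed by disjoint paths, record in an auxiliary graph
which of the paths can be joined, and show that this graph is a cycle or a path. The
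sources of $K_6$ minors (twists, M\"obius pinwheels, a cylinder with a cross at each
end, several vertices attached to one path) are also taken from~\cite{KNTW}.

The proof in~\cite{KNTW} builds a decomposition with twelve properties. It relies on
linked tree-decompositions~\cite{Tho}, Tutte's lemma on stable bridges, a drawing lemma
from~\cite{KNTWlarge} and its cylindrical variant, the theory of non-planar
extensions~\cite{NT}, and a strengthening of an isoperimetric inequality of DeVos and
Seymour~\cite{DS}. We need none of these, for the following reasons.
\begin{itemize}
\item We keep just one connected strip and impose one uniformity condition on it. The
paths that return from one end of the strip to the other then come straight from
Menger's theorem (Lemma~\ref{lem:bypass}).
\item Uniformity lets us move a Kuratowski subgraph away from the middle of the strip.
A single application of the two paths theorem then shows that the whole graph, minus
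one or two vertices, is planar (Lemma~\ref{lem:planar}). This replaces both the
non-planar extensions and the case analysis of crosses outside a planar strip.
\item When the auxiliary graph is a cycle, we never have to draw the strip in a
cylinder, and Euler's formula, applied twice, replaces the isoperimetric inequality
(Lemma~\ref{lem:cap}).
\end{itemize}
Several other ingredients have precedents. Our uniformity condition is modeled on the
folios of Robertson and Seymour~\cite{RS13}. An auxiliary graph that cannot be enlarged
by rerouting appears in~\cite{FKMPW}, and a self-contained lemma on return paths is also
given in~\cite{Erg}. The choice of a linkage with fewest edges outside a given subgraph,
made in Lemma~\ref{lem:flat}, is a standard device.

Section~\ref{sec:soc} collects what we need about planarity. In Section~\ref{sec:strip}
we construct the strip, and in Section~\ref{sec:aux} we determine its auxiliary graph.
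Section~\ref{sec:apex} contains the planarity lemma. Sections~\ref{sec:tube}
and~\ref{sec:flat} treat the cases of a cycle and a path.

\section{Societies and plane graphs}\label{sec:soc}

A \emph{society} $(L,\Omega)$ consists of a graph $L$ and a cyclic order $\Omega$ of a
set $V(\Omega)\subseteq V(L)$. It is \emph{rural} if $L$ has a drawing in a disk that
meets the boundary exactly in $V(\Omega)$, in the order $\Omega$. It is
\emph{$4$-connected} if every non-empty set $A\subseteq V(L)-V(\Omega)$ has at least
four neighbors outside $A$. A \emph{cross} consists of two disjoint paths whose four ends
alternate in $\Omega$ and which have no other vertices in $V(\Omega)$.

We use the two paths theorem in two forms. The first is from~\cite[(2.3) and (2.4)]{RS9}.

\begin{theorem}\label{thm:soc}
A $4$-connected society is rural or has a cross.
\end{theorem}

The second is the description by ``webs'' due to Seymour~\cite{Sey} and
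Thomassen~\cite{Thn}; see also~\cite[Lemma~2]{FW}. The graph $R$ below may have edges
that are not in $J$.

\begin{theorem}\label{thm:web}
Let $u_1,u_2,u_3,u_4$ be distinct vertices of a graph $J$ that has no two disjoint paths
joining $u_1$ to $u_3$ and $u_2$ to $u_4$. Then there is a plane graph $R$ with
$V(R)\subseteq V(J)$ such that
\begin{itemize}
\item[\rm(i)] the cycle $u_1u_2u_3u_4$ bounds the outer face of $R$, and every triangle
of $R$ bounds a face,
\item[\rm(ii)] every edge of $J$ with both ends in $V(R)$ is an edge of $R$, and
\item[\rm(iii)] the neighbors of each component of $J\del V(R)$ lie in one triangle of $R$.
\end{itemize}
\end{theorem}

Suppose that a plane graph $L$ has at least two vertices, and that $\beta$ of its vertices
are incident with one face. Joining these to a new vertex and applying Euler's formula gives
\begin{equation}\label{eq:euler}
|E(L)|\le 3|V(L)|-\beta-3. \tag{$*$}
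\end{equation}

\begin{lemma}\label{lem:cap}
Let $(L,\Omega)$ be a rural society with $|V(\Omega)|\ge3$, and let $U=V(L)-V(\Omega)$.
If $L$ has a matching of $V(\Omega)$ into $U$, then $\sum_{v\in U}(6-\deg v)\ge6$.
\end{lemma}

\begin{proof}
Let $t=|V(\Omega)|$, and let $e_i$ be the number of edges with exactly $i$ ends in $U$.
Replace the edges inside $V(\Omega)$ by a cycle along the boundary of the disk.
Then~\eqref{eq:euler} gives $e_2+e_1\le3|U|+t-3$. The $t$ matched vertices of $U$ lie on
the outer face of $L[U]$, so~\eqref{eq:euler} also gives $e_2\le 3|U|-t-3$. Hence
$\sum_{v\in U}\deg v=2e_2+e_1\le6|U|-6$.
\end{proof}

The next lemma uses the fact that each face of a $3$-connected plane graph is bounded by
an induced cycle whose deletion leaves a connected graph~\cite{Tut}.

\begin{lemma}\label{lem:two}
Let $z_1,z_2$ be distinct vertices of a $6$-connected graph $G$. Suppose that
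$G'=G\del\{z_1,z_2\}$ is drawn in the plane so that some facial cycle $F$ contains five
common neighbors of $z_1$ and $z_2$. Then $G$ is apex or has a $K_6$ minor.
\end{lemma}

\begin{proof}
We may assume that each $z_i$ has a neighbor $y_i$ in $G'\del V(F)$, since otherwise $z_i$
can be added to the drawing. The vertex $y_i$ does not share faces with two
non-consecutive vertices $v,v'$ of $F$. If it did, a closed curve meeting $G'$ only in
$v,v',y_i$ would separate the two paths of $F\del\{v,v'\}$, although $G'$ is $4$-connected.
So $y_i$ shares a face with at most two vertices of $F$, and one of the five common
neighbors, say $v$, shares a face with neither $y_1$ nor $y_2$.

The graph $G'\del v$ is $3$-connected. Let $F'$ bound its face that contained $v$. Then
$D=G'\del(V(F')\cup\{v\})$ is connected and contains $y_1$ and $y_2$. Every vertex of $F'$
has a neighbor in $D$, because $F'$ is induced. Since $F'$ includes $V(F)-\{v\}$, it splits
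into three paths, each containing a common neighbor of $z_1$ and $z_2$. These paths, $D$,
$\{z_1,v\}$ and $\{z_2\}$ are the branch sets of a $K_6$ minor.
\end{proof}

\section{Uniform strips}\label{sec:strip}

A \emph{strip} of length $n$ and width $t\ge1$ in $G$ consists of a set $Z\subseteq V(G)$,
connected subgraphs $H_1,\ldots,H_n$ of $G\del Z$, called \emph{sections}, and disjoint
$t$-element sets $S_a=\{s_a^1,\ldots,s_a^t\}$ for $0\le a\le n$, such that
\begin{itemize}
\item[(S1)] $V(H_a\cap H_{a+1})=S_a$ for $0<a<n$, and non-consecutive sections are disjoint,
\item[(S2)] each $H_a$ has $t$ disjoint paths, the $k$th of which joins $s_{a-1}^k$ to $s_a^k$,
\item[(S3)] each vertex of $Z$ has a neighbor in every section, and each edge of $G$ with
an end in $V(H_1\cup\cdots\cup H_n)-S_0-S_n$ belongs to a section or has an end in $Z$.
\end{itemize}
For $0\le a<b\le n$ the \emph{substrip} $H[a,b]$ is $H_{a+1}\cup\cdots\cup H_b$. We put
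$H=H[0,n]$ and
\[H(a,b)=V(H[a,b])-S_a-S_b.\]
Thus all neighbors of the set $H(a,b)$ lie in $S_a\cup S_b\cup Z$. Let $H^+[a,b]$ consist
of $H[a,b]$, the set $Z$, and the edges between the two.

A \emph{pattern} is a graph whose vertices are the members of $Z$, symbols
$\lambda_1,\ldots,\lambda_t,\rho_1,\ldots,\rho_t$, and at most six others. The substrip
$H[a,b]$ \emph{realizes} a pattern if $H^+[a,b]$ contains a subdivision of it in which
$\lambda_k$ is placed at $s_a^k$, $\rho_k$ at $s_b^k$, and each $z\in Z$ at itself. The strip
is \emph{uniform} if
\begin{itemize}
\item[(S4)] all substrips realize the same patterns.
\end{itemize}

A \emph{separation} of $G$ is a pair $(A,B)$ of vertex sets with $G=G[A]\cup G[B]$; its
\emph{order} is $|A\cap B|$.

\begin{lemma}\label{lem:strip}
For all $w,n\ge1$ there is an integer $N$ such that every $6$-connected graph $G$ with at
least $N$ vertices, tree-width at most $w$ and no $K_6$ minor has a uniform strip of length
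$n$ with $t+|Z|\le w+1$.
\end{lemma}

\begin{proof}
We call a sequence \emph{long} if its length tends to infinity with $N$ when $w$ is fixed.
In each use of Ramsey's theorem the number of colors is bounded in terms of $w$.

Take a tree-decomposition with bags of size at most $w+1$. By duplicating bags we may assume
that the tree is rooted and each node has at most two children. For a node $x$ let $D_x$ be
the set of vertices that occur only in bags at or below $x$. The bag of $x$ contains the set
$N(D_x)$ of neighbors of $D_x$. Walk from the root to a leaf, always choosing the child with
the larger set. We start with $V(G)$ and end with at most $w+1$ vertices, and a set of size
$s$ is followed by a subset of size at least $(s-w-1)/2$. Hence the pairs
$(D_x\cup N(D_x),V(G)-D_x)$ yield a long sequence of separations $(A_a,B_a)$ of order at most
$w+1$ with $A_a\subseteq A_{a+1}$ and $B_a\supsetneq B_{a+1}$.

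By Ramsey's theorem we may assume that the maximum number $q$ of disjoint paths from $A_a$ to
$B_b$ is the same for all $a<b$. Fix $q$ such paths for the first and last index. For each odd
$a$, Menger's theorem in $G[B_a\cap A_{a+1}]$ gives a separation $(A,B)$ of $G$ of order $q$
with $A_a\subseteq A\subseteq A_{a+1}$ and $B_a\supseteq B\supseteq B_{a+1}$. Replace our
sequence by these separations. Now each of the $q$ paths meets each set $X_a=A_a\cap B_a$
exactly once. By Ramsey's theorem again, we may assume that each path meets the sets $X_a$
either always in the same vertex or in distinct vertices. Let $Z_0$ be the set of vertices of
the first kind, so that $X_a\cap X_b=Z_0$ for $a\ne b$.

Suppose that $|Z_0|=q$. Then each set $B_a-B_{a+1}$ includes a component of $G\del Z_0$, and
each of these components has at least six neighbors in $Z_0$. Some five of them have the same
neighbors. So $G$ has a $K_{5,6}$ minor, and contracting a matching of size five gives a $K_6$
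minor, a contradiction.

Thus some path $P$ meets the sets $X_a$ in distinct vertices. For $a<b$ let $H_{ab}$ be the
component of $G[B_a\cap A_b]\del Z_0$ that contains the subpath of $P$ from $X_a$ to $X_b$. By
Ramsey's theorem we may assume that neither the set of paths meeting $H_{ab}$ nor the set $Z$
of vertices of $Z_0$ with a neighbor in $H_{ab}$ depends on $a$ and $b$. Number those paths
$1,\ldots,t$, let $s_a^k$ be the vertex of $X_a$ on the $k$th, and put $H_a=H_{a-1,a}$. Then
(S1)--(S3) hold, and $t+|Z|\le q\le w+1$.

Finally, color each pair $a<b$ by the set of patterns that $H[a,b]$ realizes. If
$a_0<\cdots<a_n$ is a monochromatic set, then the graphs $H[a_{p-1},a_p]$ are the sections of
a uniform strip.
\end{proof}

The following assumptions are in force from now until the proof of Theorem~\ref{main}.

\begin{hypothesis}\label{hyp}
Let $w\ge1$ and $n=30(w+1)^2$. The graph $G$ is $6$-connected, has no $K_6$ minor, and has a
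uniform strip of length $n$ with $t+|Z|\le w+1$, denoted as above.
\end{hypothesis}

A \emph{linkage} of $H[a,b]$ consists of disjoint paths $P_1,\ldots,P_t$ in $H[a,b]$, called
\emph{rows}, where $P_k$ joins $s_a^k$ to $s_b^k$. Every row meets each of $S_a,\ldots,S_b$
exactly once.

We call $H_2,\ldots,H_8$ the \emph{left sections} and $H_{n-7},\ldots,H_{n-1}$ the \emph{right
sections}. A vertex lies in at most two sections, so any three vertices miss some left section
and some right section. Fix a linkage of $H$, a set $W\subseteq[t]$, a left section $H_\ell$
and a right section $H_r$. A \emph{$W$-bypass} is a path from $H_\ell$ to $H_r$, with no
internal vertex in these sections, that is either disjoint from $H(\ell,r-1)$ or contained in
a row $P_k$ with $k\notin W$.

\begin{lemma}\label{lem:bypass}
If $Y\subseteq Z$ and $|W|+|Y|\le4$, then $G\del Y$ has two internally disjoint $W$-bypasses
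from $H_\ell$ to $H_r$.
\end{lemma}

\begin{proof}
By Menger's theorem $G\del Y$ has $6-|Y|$ internally disjoint paths from $H_\ell$ to $H_r$ with
no internal vertex in these sections. If one of them uses a vertex of $Z$, replace it by a path
of length two through that vertex. Now a path that meets $H(\ell,r-1)$ lies in $H[\ell,r-1]$,
and so meets $S_{10}$. There are at most $t$ such paths. Discard them, and add subpaths of the
$t-|W|$ rows $P_k$ with $k\notin W$. This gives at least $6-|Y|-|W|$ bypasses.
\end{proof}

\section{Determining the auxiliary graph}\label{sec:aux}

Given a linkage of $H[a,b]$, a \emph{rung} is a path in $H[a,b]$ that joins two distinct rows
and has no other vertex in the linkage. The \emph{auxiliary graph} $\Gamma$ has vertex set
$[t]$, with $i$ adjacent to $j$ if \emph{some} linkage has a rung from $P_i$ to $P_j$. A vertex
$z\in Z$ \emph{sees} $k\in[t]$ if for some linkage there is a path in $H^+[a,b]$ from $z$ to
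$P_k$ with no internal vertex in $Z$ or in the linkage. By (S4) these notions do not depend on
$a$ and $b$. Since sections are connected, $\Gamma$ is connected and each $z\in Z$ sees some $k$.

Linkages of different sections can be chosen independently and concatenated, and whatever is
attached to them in non-consecutive sections is disjoint outside $Z$. We call this
\emph{assembling}. Let $\Gamma_m$ be the graph on $([t]\times[m])\cup Z$ in which $(k,p)$ is
adjacent to $(k,p\pm1)$, to $(j,p)$ if $jk\in E(\Gamma)$, and to each $z$ that sees $k$. Its
\emph{columns} are the sets $[t]\times\{p\}$. One column calls for at most $\binom{w+1}2$ rungs
and paths from $Z$, which can be assembled from every second section of a substrip of length
$(w+1)^2$. So if $b-a\ge m(w+1)^2$, then $\Gamma_m$ is a minor of $H^+[a,b]$ in which each
$z\in Z$ represents itself and $(k,1),\ldots,(k,m)$ come from consecutive subpaths that
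partition $P_k$. Our choice of $n$ leaves room for every assembly below.

\begin{lemma}\label{lem:basic}
We have $|Z|\le3$ and $t\ge2$, and no $k\in[t]$ is seen by three vertices of $Z$.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_5$ be the columns of $\Gamma_5$. Four vertices $z_1,\ldots,z_4\in Z$ would
give a $K_6$ minor with branch sets $C_p\cup\{z_p\}$ for $p\le3$, $\{z_4\}$, $C_4$ and $C_5$.
So $|Z|\le3$. The set $S_1\cup S_3\cup Z$ separates $S_2$ from $S_0$, whence $2t+|Z|\ge6$ and
$t\ge2$. If $z_1,z_2,z_3$ see $k$, and $j$ is a neighbor of $k$ in $\Gamma$, then
\[\{z_1,(k,1)\},\ \ \{z_2,(k,2)\},\ \ \{z_3\},\ \ \{(k,3)\},\ \ \{(k,4)\},\ \
\{(k,5),(j,5),(j,4),(j,3)\}\]
are the branch sets of a $K_6$ minor.
\end{proof}

Let $i,j$ be distinct members of $W\subseteq[t]$. Given a linkage of a substrip, a
\emph{$W$-twist on $i,j$} consists of two disjoint paths in the substrip from $P_i$ to $P_j$
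that have no internal vertex in $P_i\cup P_j$, avoid all $P_k$ with $k\notin W$, and have their
ends in opposite orders on $P_i$ and $P_j$.

\begin{lemma}\label{lem:twist}
Suppose that a linkage of $H$ has six $W$-twists on $i,j$, lying in pairwise disjoint substrips
of $H[10,n-10]$. Then $|W|\ge5$, and $G\del H(0,n)$ has no two disjoint paths from $S_0$ to $S_n$.
\end{lemma}

\begin{proof}
Suppose not. Then any left section is joined to any right section by two internally disjoint
$W$-bypasses. They come from Lemma~\ref{lem:bypass}, or from extending the two paths from $S_0$
to $S_n$ along rows.

Let $R_i,R_j$ be the parts of $P_i,P_j$ in $H[10,n-10]$, and let $F$ be their union with the
twists. We claim that two disjoint paths $Q,Q'$ join the left ends of $R_i,R_j$ to their right
ends, in some order, and otherwise avoid $F$. By Menger's theorem it suffices to find one such
path that avoids a given vertex $x$. Choose a left section $H_\ell$ and a right section $H_r$
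that miss $x$. Then $x$ also misses one of the two bypasses, one of the subpaths of $P_i,P_j$
from $S_\ell$ to $S_{10}$, and one of their subpaths from $S_{n-10}$ to $S_{r-1}$. As $H_\ell$
and $H_r$ are connected, the claim follows.

For each of the second, fourth and sixth twists, delete an edge of $R_i$ and an edge of $R_j$
between the ends of the twist. This cuts $R_i\cup R_j\cup Q\cup Q'$ into six paths, which form
three pairs, one between each two of these twists. The paths of a pair are joined through the
first, third or fifth twist. Two paths from different pairs are joined by a deleted edge or by
a path of the twist between them. So $G$ has a $K_6$ minor, a contradiction.
\end{proof}

\begin{corollary}\label{cor:aux}
No linkage of $H$ has an $\{i,j\}$-twist on $i,j$, and $\Gamma$ is a path or a cycle. If $\Gamma$
is a cycle, then $t\ge5$ and $G\del H(0,n)$ has no two disjoint paths from $S_0$ to $S_n$.
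\end{corollary}

\begin{proof}
In each case we assemble six copies of a twist and apply Lemma~\ref{lem:twist}. If $H$ has a
linkage with an $\{i,j\}$-twist, then so does every section, by (S4). If $h$ has three neighbors
$i,j,k$ in $\Gamma$, then the paths
\[(i,1)(h,1)(k,1)(k,2)(k,3)(h,3)(j,3)\quad\text{and}\quad(i,2)(h,2)(j,2)\]
of $\Gamma_3$ give an $\{h,i,j,k\}$-twist. Both are impossible. If $\Gamma$ is the cycle
$1,2,\ldots,t$, then the paths $(1,1)(2,1)(2,2)(2,3)(3,3)\cdots(t,3)$ and $(1,2)(t,2)$ give a
$[t]$-twist on $1,t$.
\end{proof}

From now on the vertices of $\Gamma$ are numbered in order along the path or cycle.

\section{Finding a planar subgraph}\label{sec:apex}

Let $M$ consist of a cycle $x_0x_1\cdots x_9$ and the five \emph{chords} $x_px_{p+5}$, with
indices modulo $10$.

\begin{lemma}\label{lem:mobius}
Each of the following operations on $M$ produces a graph with a $K_6$ minor:
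\begin{itemize}
\item[\rm(a)] subdividing each chord once and joining a vertex $z$ to the five new vertices;
\item[\rm(b)] joining two vertices $z_1,z_2$ to each of $x_0,\ldots,x_4$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), for $p=0,\ldots,4$ let $B_p$ consist of $x_{2p}$, $x_{2p+1}$ and the new vertex on the
chord at $x_{2p}$. Then $B_p$ is adjacent to $B_{p+1}$, to $B_{p+2}$ (modulo $5$), and to $z$.
In (b) take $\{x_8,x_9,x_0\}$, $\{x_2,x_7\}$, $\{x_3\}$, $\{x_4,x_5,x_6\}$, $\{z_1,x_1\}$ and
$\{z_2\}$.
\end{proof}

We say that $z\in Z$ has a \emph{vane} on distinct $i,j\in[t]$ if for some linkage of $H[a,b]$
the graph $H^+[a,b]$ contains a subdivision of $K_{1,3}$ whose leaves are $z$, a vertex of $P_i$
and a vertex of $P_j$, and which has no other vertex in $Z$ or in the linkage. By (S4) this, too,
is independent of $a$ and $b$. The next lemma is the main step of the proof.

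\begin{lemma}\label{lem:planar}
Let $Y\subseteq Z$. The graph $G\del Y$ is planar in each of the following cases:
\begin{itemize}
\item[\rm(i)] $Y=\{z\}$, and $z$ has a vane on some $i,j$;
\item[\rm(ii)] $Y=\{z\}$, and $z$ sees some $k$ that has two neighbors $i,j$ in $\Gamma$;
\item[\rm(iii)] $Y$ consists of two vertices that see the same $i$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (iii) let $j$ be a neighbor of $i$ in $\Gamma$. Put $W=\{i,j,k\}$ in case (ii) and
$W=\{i,j\}$ otherwise, so that $|W|+|Y|\le4$. Let $c=10$ and $d=n-10$. We obtain a graph $J$
from $G\del(Y\cup H(c,d))$ by adding
\begin{itemize}
\item an edge $s_c^hs_d^h$ for each $h\in[t]-W$,
\item four new vertices $u_1,u_2,u_3,u_4$, called \emph{corners}, adjacent to
$s_c^i,s_d^i,s_d^j,s_c^j$, respectively, and
\item in case (ii), edges from $s_c^k$ to $s_c^i,s_c^j,u_1,u_4$ and from $s_d^k$ to
$s_d^i,s_d^j,u_2,u_3$.
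\end{itemize}

\medskip\noindent(1) \emph{$J$ has no two disjoint paths joining $u_1$ to $u_3$ and $u_2$ to $u_4$.}
\smallskip

Add to $J$ two new paths $u_1x_0\cdots x_4u_2$ and $u_4x_5\cdots x_9u_3$ and the five chords
$x_px_{p+5}$. Attach $Y$ as in Lemma~\ref{lem:mobius}(a) in cases (i) and (ii), and as in
Lemma~\ref{lem:mobius}(b) in case (iii). The resulting graph is a minor of $G$. To see this in
cases (ii) and (iii), assemble $\Gamma_9$ in $H^+[c,d]$. Columns $1$ and $9$ represent $S_c$ and
$S_d$, the corners are $(i,2),(i,8),(j,8),(j,2)$, and columns $3,\ldots,7$ supply the chords.
Contract each row outside $W$ to an edge, and in case (ii) contract $(k,1)(k,2)$ and
$(k,8)(k,9)$. In case (i) assemble five vanes in place of columns $3,\ldots,7$. Two paths as in
(1) would complete the cycle of $M$, so (1) follows from Lemma~\ref{lem:mobius}.

\medskip
Fix a linkage $P_1,\ldots,P_t$ of $H$ by concatenating the paths of (S2). Let $U$ consist of the
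vertices of $G\del(Y\cup H(1,n))$, together with $s_c^k$ and $s_d^k$ in case (ii).

\medskip\noindent(2) \emph{If $X\subseteq V(J)$ and $|X|\le3$, then each $v\in U-X$ is joined to
a corner by a path in $J\del X$.}
\smallskip

Choose a left section $H_\ell$ and a right section $H_r$ that miss $X$. In $J$ we have three
pairs of paths: from $H_\ell$ to $u_1,u_4$ along $P_i,P_j$; from $H_r$ to $u_2,u_3$ along
$P_i,P_j$; and from $H_\ell$ to $H_r$, given by the two $W$-bypasses of Lemma~\ref{lem:bypass}.
These six paths are disjoint outside $H_\ell\cup H_r$, so $X$ meets both paths of at most one
pair. Therefore each of $H_\ell,H_r$ is joined to a corner in $J\del X$.

Suppose that $v\notin H(1,n)$. Since $|X\cup Y|\le5$, the graph $G\del(X\cup Y)$ is connected.
Take in it a shortest path from $v$ to $V(H_\ell\cup H_r)\cup Z$, and if the path ends in $Z$,
add an edge to $H_\ell$. This path avoids $H(\ell,r-1)$, so it lies in $J\del X$, as required.
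By symmetry, the only other case is $v=s_c^k$ in (ii). Then $v$ is adjacent to a corner outside
$X$ unless $u_1,u_4\in X$. In that event $X$ misses one of the subpaths of $P_i,P_j$ from
$S_\ell$ to $S_c$, and $v$ is adjacent to its end. This proves (2).

\medskip
By (1) there is a plane graph $R$ as in Theorem~\ref{thm:web}. A vertex of $J$ outside $R$ is
cut off from the corners by a triangle, so $U\subseteq V(R)$ by (2). In cases (i) and (iii) put
$R'=R$. In case (ii) the triangles $u_1s_c^ku_4$ and $u_2s_d^ku_3$ bound faces of $R$. We delete
$u_1u_4$ and $u_2u_3$, which puts $s_c^k$ and $s_d^k$ on the outer face, and add the edge
$s_c^ks_d^k$ to obtain a planar graph $R'$.

Take the subpaths of the rows from $S_1$ to $S_n$ and replace their parts in $H[c,d]$ as
follows: use $s_c^iu_1u_2s_d^i$ for $P_i$, use $s_c^ju_4u_3s_d^j$ for $P_j$, and use the edge
$s_c^hs_d^h$ for every other row $P_h$. By Theorem~\ref{thm:web}(iii), each excursion of these
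paths out of $V(R)$ can be replaced by an edge of $R$. The edges $u_1u_4$ and $u_2u_3$ join
different paths, so they are not used. Hence

\medskip\noindent(3) \emph{$R'$ contains $G\del(Y\cup H(1,n))$, together with $t$ disjoint paths
that join $s_1^h$ to $s_n^h$ for $h\in[t]$ and have no internal vertex in that graph.}
\medskip

Now suppose that $G\del Y$ contains a subdivision $K$ of $K_5$ or $K_{3,3}$. As $K$ has at most
six branch vertices, its part in $H^+[0,n]$ is, up to isolated vertices, a subdivision of a
pattern in which the vertices of $Y$ are isolated. By (S4) the substrip $H[0,1]$ realizes the same
pattern. Take the edges of this realization, the edges of $K$ outside $H^+[0,n]$, and the $t$
paths of (3). They form a subgraph of $R'$, and contracting the $t$ paths gives a subdivision of
$K_5$ or $K_{3,3}$ again. This contradicts the planarity of $R'$.
\end{proof}

\section{Capping a tube}\label{sec:tube}

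\begin{lemma}\label{lem:cycle}
If $\Gamma$ is a cycle, then $G$ is apex.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:planar}(ii) we may assume that $Z=\emptyset$. By Corollary~\ref{cor:aux} and
Menger's theorem, $t\ge5$ and $G\del H(0,n)$ has a separation $(A,B)$ of order at most one with
$S_0\subseteq A$ and $S_n\subseteq B$. Enlarging $B$ if necessary, let $A\cap B=\{x\}$. For
$2\le a\le n-2$ put
\[L_a=G[A\cup V(H[0,a])],\qquad L'_a=G[B\cup V(H[a,n])],\qquad \Omega_a=(s_a^1,\ldots,s_a^t).\]
Then $L_a\cup L'_a=G$ and $V(L_a\cap L'_a)=S_a\cup\{x\}$. Since $G$ is $6$-connected and $t\ge5$,
the societies $(L_a\del x,\Omega_a)$ and $(L'_a\del x,\Omega_a)$ are $4$-connected.

Let $a=n/2$. If both societies are rural, then $G\del x$ is planar. So by symmetry and
Theorem~\ref{thm:soc} we may assume that $(L_a\del x,\Omega_a)$ has a cross.

Let $b=n-2$. Put $L=L'_b$ if $x$ has degree at least four in $L'_b$, and $L=L'_b\del x$ otherwise.
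In either case $(L,\Omega_b)$ is $4$-connected, and
\[\sum_{v\in V(L)-S_b}(6-\deg_Lv)\le3.\]
The first edges of the rows of a linkage of $H[b,b+1]$ match $S_b$ into $V(L)-S_b$. By
Lemma~\ref{lem:cap} the society $(L,\Omega_b)$ is not rural, so it too has a cross.

The two crosses are disjoint, because $L_a$ and $L'_b$ share only $x$, and they meet $H[a,b]$ only
in their ends. Assemble the cylindrical grid $\Gamma_{13}$ in $H[a,b]$. Its first four columns
contain four disjoint paths from the ends of the first cross to $(1,4),\ldots,(4,4)$. This follows
from Menger's theorem, since any three vertices miss one of these columns, a row containing an end
of the cross, and one of the first four rows. Disjoint paths across a cylinder preserve cyclic
order. So the first cross extends to disjoint paths $Q_1,Q_2$, where $Q_p$ joins $(p,4)$ to
$(p+2,4)$. In the same way the second cross extends through the last four columns to disjoint paths
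$Q'_1,Q'_2$, where $Q'_p$ joins $(p,10)$ to $(p+2,10)$.

For $p=1,\ldots,4$ let
\[C_p=\{(p,q):4\le q\le p+4\},\qquad D_p=\{(p,q):p+5\le q\le10\},\]
and add to $D_4$ all $(k,q)$ with $k\ge5$ and $5\le q\le9$. Then $D_p$ is adjacent to $C_p$,
$C_{p+1}$ and $D_{p+1}$, with indices modulo $4$. Also $C_1$ is adjacent to $C_2$, and $Q'_p$ joins
$D_p$ to $D_{p+2}$. After contracting each $Q'_p$ to an edge, the sets
\[C_1\cup V(Q_1)\cup C_3,\quad C_2\cup V(Q_2)\cup C_4,\quad D_1,\quad D_2,\quad D_3,\quad D_4\]
are the branch sets of a $K_6$ minor, a contradiction.
\end{proof}

\section{Flattening a strip}\label{sec:flat}

A \emph{bridge} of a linkage of $H$ is either an edge of $H$ outside the linkage with both ends in
it, or a component left by deleting the linkage from $H$, together with its edges to the linkage.
The vertices of a bridge that lie in the linkage are its \emph{attachments}.

\begin{lemma}\label{lem:flat}
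If $\Gamma$ is a path, then $H$ has a plane drawing and a linkage such that $S_0$, $S_n$, $P_1$ and
$P_t$ lie on the outer face, and no bridge has all its attachments in $P_1$ or all in $P_t$.
\end{lemma}

\begin{proof}
Let $\Omega=(s_0^1,\ldots,s_0^t,s_n^t,\ldots,s_n^1)$. We first show that $(H,\Omega)$ is
$4$-connected. Otherwise some non-empty connected set $A\subseteq H(0,n)$ has at most three
neighbors in $H$. Since $G$ is $6$-connected, $|V(\Omega)|\ge4$ and $|Z|\le3$, three vertices of $Z$
have neighbors in $A$. Take any linkage. A row that meets $A$ contains two neighbors of $A$, so at
most one row does. Let $P_k$ be that row or, if there is none, a row nearest to $A$ in $H$. Then all
three vertices see $k$, contrary to Lemma~\ref{lem:basic}.

Suppose that $(H,\Omega)$ has a cross, and let $Q$ be the union of its two paths. Choose a linkage
with as few edges outside $Q$ as possible. Cut $Q$ at the vertices of the linkage, and consider the
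pieces that are not edges of rows. No such piece has both ends in one row: the subpath of the row
between those ends would have an edge outside the forest $Q$, and replacing it by the piece would
contradict our choice. So the pieces are internally disjoint rungs. They join consecutive rows,
because $\Gamma$ is a path, and no two form a twist, by Corollary~\ref{cor:aux}. Hence the union of
$Q$ and the linkage can be drawn in a disk with $\Omega$ on the boundary, which is impossible for a
cross.

By Theorem~\ref{thm:soc} the society $(H,\Omega)$ is rural; fix a drawing. Each of $P_1,P_t$ cuts
off a region of the disk that contains no other row. Choose the linkage with as few edges inside
these two regions as possible. Every bridge has at least two attachments, so a bridge inside one of
the regions would allow a better choice. Thus $P_1$ and $P_t$ lie on the outer face.

Finally, suppose that a bridge $B$ attaches only to $P_1$, say. Let $x,y$ be its first and last
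attachments, and let $P$ be the subpath of $P_1$ between them. Together with a path in $B$, the path
$P$ bounds a disk. As $P_1$ is on the outer face, every other bridge attached to the interior of $P$
lies in this disk, and so attaches only to $P$. Hence $\{x,y\}$ separates the non-empty set
$V(B\cup P)-\{x,y\}$ from $V(\Omega)$, contrary to the $4$-connectivity of $(H,\Omega)$.
\end{proof}

\begin{lemma}\label{lem:path}
If $\Gamma$ is a path, then $G$ is apex.
\end{lemma}

\begin{proof}
Take a drawing and a linkage as in Lemma~\ref{lem:flat}. Suppose that some $z\in Z$ has a neighbor
$y$ in $H\del V(P_1\cup P_t)$. If $y$ lies in a row $P_k$ with $1<k<t$, or in a bridge attached to
such a row, then $z$ sees such an index $k$. Otherwise $y$ lies in a bridge attached to both $P_1$ and
$P_t$, and $z$ has a vane. In both cases $G\del z$ is planar by Lemma~\ref{lem:planar}.

So we may assume that every vertex of $H$ outside $O=V(P_1\cup P_t)\cup S_0\cup S_n$ has degree at
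least six in $H$. Then~\eqref{eq:euler} gives
\[\sum_{v\in O}(\deg_Hv-4)\le-6.\]
By Lemma~\ref{lem:basic} a vertex of a row has at most two neighbors in $Z$. So only the $2t$ terms
with $v\in S_0\cup S_n$ can be negative, and therefore at most $8t$ terms are positive. The subpath
$P$ of $P_1$ in $H(3,n-3)$ has at least $n-7\ge8t+5$ vertices, so five of them have degree four in $H$.
Each of the five has two neighbors in $Z$. By Lemma~\ref{lem:basic} these are always the same two
vertices $z_1,z_2$, and no other vertex of $Z$ has a neighbor in $P$.

By Lemma~\ref{lem:planar}(iii) the graph $G'=G\del\{z_1,z_2\}$ has a plane drawing. In view of
Lemma~\ref{lem:two} it suffices to show that $P$ lies on a face of $G'$. By Lemma~\ref{lem:bypass},
$G'$ has a $\{1,2\}$-bypass from $H_2$ to $H_{n-1}$. Together with the part of $P_1$ in $H[2,n-2]$ and
paths in these two sections, it forms a cycle $C$ that contains $P$. Let $P'$ be the part of $P_2$ in
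$H[3,n-3]$; it is disjoint from $C$.

An edge of $G'$ outside $C$ with an end in $P$ belongs to a bridge. That bridge lies in $H[3,n-3]$ and
meets $C$ only in attachments. It attaches to a second row by Lemma~\ref{lem:flat}, and hence to $P'$,
because $\Gamma$ is a path. Consequently all such edges lie on the same side of $C$ as $P'$. On the
other side of $C$, one face is incident with all of $P$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $N$ be given by Lemma~\ref{lem:strip} for $w$ and $n=30(w+1)^2$. Every graph $G$ as in the theorem
then satisfies Hypothesis~\ref{hyp}. By Corollary~\ref{cor:aux} its auxiliary graph is a cycle or a path,
and so $G$ is apex by Lemma~\ref{lem:cycle} or Lemma~\ref{lem:path}.
\end{proof}

\end{document}
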